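\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\tM}{\mathtt M}
\newcommand{\tN}{\mathtt N}
\renewcommand{\Re}{\operatorname{Re}}
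\renewcommand{\Im}{\operatorname{Im}}

\title{Filamentation instability of light waves of arbitrary amplitude\\ for the relativistic Vlasov--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relativistic Vlasov--Maxwell system has exact periodic electromagnetic waves with superluminal phase velocity. We prove that, in a thermal plasma, all the circularly polarized waves and all the linearly polarized (figure-eight) waves are unstable under long transverse perturbations. The amplitude, the phase velocity, the positive temperatures and the masses of the species are arbitrary. The waves have exponentially growing modes in every inertial frame, and they are nonlinearly unstable. The proof reduces the Floquet problem, by a singular rescaling and a block decoupling, to a $3\times3$ or $4\times4$ matrix. Reversibility makes this matrix real and symmetric for real growth rates, and we show that its signature changes as the growth rate varies.
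\end{abstract}

\section{Introduction}

A collisionless plasma of finitely many species, with charges $Z_\alpha\ne0$ and masses $m_\alpha>0$, obeys the relativistic Vlasov--Maxwell system
\begin{equation}\label{VM}
\begin{aligned}
&\pa_tf_\alpha+v_\alpha\cdot\nabla_xf_\alpha+Z_\alpha(E+v_\alpha\times B)\cdot\nabla_pf_\alpha=0,
\qquad v_\alpha=\frac{p}{\sqrt{m_\alpha^2+|p|^2}},\\
&\pa_tE=\operatorname{curl}B-J_0-\sum_\alpha Z_\alpha\int v_\alpha f_\alpha\,\di p,\qquad \pa_tB=-\operatorname{curl}E,\\
&\operatorname{div}E=\varrho_0+\sum_\alpha Z_\alpha\int f_\alpha\,\di p,\qquad \operatorname{div}B=0 .
\end{aligned}
\end{equation}
Here $x,p\in\R^3$ and the speed of light is $1$. The constants $\varrho_0$ and $J_0$, which may vanish, are the charge and the current of a fixed background.

Light in a plasma is described by periodic plane waves whose phase velocity exceeds $1$. Exact waves of this kind, of arbitrarily large amplitude, were found by Akhiezer and Polovin \cite{AP} for a cold plasma, and by Winkles and Eldridge \cite{WE} and Clemmow \cite{Cl} for \eqref{VM}. They are used to model intense lasers, pulsar winds and fast radio bursts.

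Their stability has been discussed since the 1970s. For weak waves, formal expansions predict that the wave breaks into filaments \cite{KSW,MAL,Dr}. For strong waves, most of what is known concerns cold fluids. Romeiras \cite{Ro} and Lee and Lerche \cite{LL1} studied perturbations parallel to the direction of propagation, and found that fast streaming of the plasma through the wave has a stabilizing effect. Oblique perturbations of cold circularly polarized waves were computed numerically in \cite{Qu}, and warm plasmas were considered in the series of papers beginning with \cite{LL2}. Mochol and Kirk \cite[Sections 2.2 and 4]{MK}, who apply the cold parallel criterion to pulsar winds, point out that a complete analysis at finite temperature is lacking and that they know of no suitable criterion for oblique perturbations. Recent work on strong waves relies on expansions for tenuous plasmas and on simulations \cite{So,II,Sr}.

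The mathematical instability theory of \eqref{VM} is concerned with time independent states, see \cite{GS,LS,BA,HN} and, for small periodic equilibria, \cite{Eq}. A wave slower than light becomes such a state after a Lorentz transformation, but a light wave does not. For fluid models there are rigorous results on resonant instabilities of WKB solutions \cite{LT} and on small electrostatic waves \cite{NRS}. We know of no proof of instability for an exact light wave of \eqref{VM}, even of small amplitude.

In this paper we prove instability at every amplitude, for both classical polarizations.

\smallskip
Let us set up the problem. A plane wave moving along the $x_1$-axis faster than light is independent of $x$ in a suitable inertial frame, the \emph{wave frame}. In the absence of a mean magnetic field it takes there the form
\begin{equation}\label{wave}
f_\alpha=F_\alpha(p-Z_\alpha A(t)),\qquad E=\dot A(t),\qquad B=0 .
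\end{equation}
If the total charge vanishes, \eqref{wave} solves \eqref{VM} exactly when
\begin{equation}\label{ODE}
\ddot A+\nabla W(A)=0,\qquad
W(A):=J_0\cdot A+\sum_\alpha\int\sqrt{m_\alpha^2+|P+Z_\alpha A|^2}\;F_\alpha(P)\,\di P .
\end{equation}
We write $\be_1,\be_2,\be_3$ for the standard basis, $P_\perp:=(0,P_2,P_3)$ and $n_\alpha:=\int F_\alpha\,\di P$.

\medskip
\noindent{\bf Assumption A:}
\begin{itemize}
\item[(A1)] each $F_\alpha\not\equiv0$ is a nonnegative Schwartz function which depends only on $P_1$ and $|P_\perp|$, and is nonincreasing in $|P_\perp|$;
\item[(A2)] $\varrho_0+\sum Z_\alpha n_\alpha=0$, the vector $J_0$ is parallel to $\be_1$, and $|J_0|<\sum|Z_\alpha|n_\alpha$.
\end{itemize}
Then $W$ is smooth, globally Lipschitz and tends to $+\infty$ at infinity, and its Hessian $W''$ is positive definite. We call $A^*$ its minimum point. Since $W$ is invariant under rotations about $\be_1$,
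\[
(\nabla W(A))_\perp=q(A)\,A_\perp ,
\]
where $q(A)>0$ is the eigenvalue of $W''(A)$ in the directions orthogonal to both $\be_1$ and $A_\perp$.

\medskip
\noindent{\bf Assumption B:} The matrix
\begin{equation}\label{G}
G(A):=q(A)\,\mathrm{Id}-W''(A)
\end{equation}
is positive semidefinite for every $A$, and positive definite on $\operatorname{span}\{\be_1,A_\perp\}$ if $A_\perp\neq0$.

\medskip
Section \ref{sec:app} shows that both assumptions hold for Maxwell--J\"uttner distributions, for all temperatures and phase velocities.

\begin{definition}\label{def}
A \emph{light wave} is a solution \eqref{wave}--\eqref{ODE} with $A$ periodic, of period $T$, and of one of the following types.
\begin{itemize}
\item \emph{Circularly polarized:} $A(t)=(A_1,a\cos\omega t,a\sin\omega t)$, with $A_1$ constant, $a>0$ and $\omega=2\pi/T$.
\item \emph{Linearly polarized:} $A(t)=(A_1(t),A_2(t),0)$ is even in $t$, and
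\[
A_1(t+\tfrac T2)=A_1(t),\qquad A_2(t+\tfrac T2)=-A_2(t),\qquad A_2>0\ \text{ on }(-\tfrac T4,\tfrac T4).
\]
\end{itemize}
\end{definition}

The second type is the kinetic version of the figure-eight waves of \cite{AP}. Both families reach arbitrarily large amplitudes, as we prove in Appendix \ref{app:ex}.

\begin{theorem}\label{thm:ex}
Let Assumptions {\rm A} and {\rm B} hold. For every $a>0$ there is a circularly polarized wave. For every $T>2\pi/\sqrt{q(A^*)}$ there is a linearly polarized wave, and the mean of $|E|^2$ tends to infinity as $T\to\infty$.
\end{theorem}

Fix a light wave. From now on we drop the index $\alpha$, and an integral sign without a differential means integration in $P\in\R^3$ together with summation over the species. We use the variable $P=p-ZA(t)$ and set
\[
\gamma(t,P):=\sqrt{m^2+|P+ZA(t)|^2},\qquad v(t,P):=\frac{P+ZA(t)}{\gamma(t,P)} .
\]
For perturbations proportional to $e^{\im k\cdot x}$, the linearization of \eqref{VM} is
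\begin{equation}\label{lin}
\pa_tf+\im k\cdot v\,f+Z(E+v\times B)\cdot\nabla F=0,\qquad
\dot E=\im k\times B-\int Zvf,\qquad \dot B=-\im k\times E .
\end{equation}
A \emph{growing mode} with wave vector $k\in\C^3$ and exponent $\lambda$, $\Re\lambda>0$, is a nonzero solution of \eqref{lin} of the form $e^{\lambda t}\hat U(t)$, where $\hat U=(\hat f,\hat E,\hat B)$ is $T$-periodic, smooth and rapidly decreasing in $P$. The quantities $\im k\cdot E-\int Zf$ and $k\cdot B$ are conserved by \eqref{lin}, so they vanish on a growing mode. The divergence constraints are therefore automatic.

\begin{theorem}[Linear instability]\label{main}
Let Assumptions {\rm A} and {\rm B} hold. For every light wave there are $\sigma_*,\kappa_0>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $\kappa\in(0,\kappa_0)$ there is a growing mode with wave vector $k=\kappa\be_3$ and exponent
\[
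\lambda(\kappa)=\sigma_*\kappa+o(\kappa)\qquad\text{as }\kappa\to0 .
\]
\item[(ii)] For every $\kappa\in(0,\kappa_0)$ and every $\beta\in\R^3$ with $|\beta|<1$, there is a growing mode whose wave vector and exponent satisfy $k=\kappa\be_3-\im(\Re\lambda)\beta$.
\end{itemize}
\end{theorem}

For functions independent of $x_1,x_2$ and $L$-periodic in $x_3$, put
\[
\|(f,E,B)\|_n^2:=\sum_{|\nu|\le n}\big\|(1+|P|^2)\,\pa^\nu_{x_3,P}f\big\|_{L^2}^2+\|(E,B)\|_{H^n}^2 .
\]

\begin{theorem}[Nonlinear instability]\label{nonlin}
Let Assumptions {\rm A} and {\rm B} hold, and suppose that $|\nabla F|\le CF$. Fix a light wave, a sufficiently large $L$ and an integer $n\ge4$. There is $\theta_0>0$ such that, for all small $\delta>0$, system \eqref{VM} has a classical solution on an interval $[0,T_\delta]$, with $T_\delta=O(|\log\delta|)$, with these properties. It has $f\ge0$, it is independent of $x_1,x_2$ and $L$-periodic in $x_3$, its initial datum is at distance $\delta$ from that of the wave in the norm $\|\cdot\|_n$, and
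\[
\inf_{(E_0,B_0)\in\R^6}\big\|(E,B)(T_\delta)-(E_0,B_0)\big\|_{L^2(0,L)}\ge\theta_0 .
\]
\end{theorem}

Some comments are in order.

\smallskip
1. \textsc{Instability in every frame.} In the inertial frame with time $t'=(t+\beta\cdot x)/\sqrt{1-|\beta|^2}$, the mode in Theorem \ref{main}(ii) satisfies
\[
|e^{\lambda t+\im k\cdot x}|=\exp\big(\sqrt{1-|\beta|^2}\,(\Re\lambda)\,t'\big).
\]
In that frame it is thus a Bloch wave, bounded in space and growing exponentially in time. In particular the traveling wave is spectrally unstable in the rest frame of the plasma.

\smallskip
2. \textsc{No threshold.} There is no smallness or genericity condition, and no index whose sign remains to be evaluated. The three signs that drive the proof are established for all light waves in Lemmas \ref{lem:split}, \ref{lem:D} and \ref{lem:large}. In particular, the stabilization by streaming found in \cite{Ro,LL1} for parallel perturbations of cold waves does not produce stable waves in a thermal plasma.

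\smallskip
3. \textsc{Scope.} We do not treat elliptic polarization, purely longitudinal waves, a mean magnetic field, or exactly zero temperature. We do not determine the largest growth rate. Theorem \ref{nonlin} is stated in the wave frame only.

\medskip
\noindent{\bf Ideas and plan of the proof.} At $k=0$ the Floquet multiplier $1$ of \eqref{lin} has infinite multiplicity, because the profile $F$ can be changed freely. So there is no finite dimensional spectral subspace to follow. In Section \ref{sec:2} we solve the Vlasov equation instead, and obtain an equation for the vector potential that depends on $s=\im\lambda/\kappa$. In Section \ref{sec:3} a singular rescaling of the translation mode gives this equation a nondegenerate limit as $\kappa\to0$. In Section \ref{sec:4} reversibility turns the limit into a real quadratic form when $s$ is imaginary. In Section \ref{sec:5} we decouple all but three or four directions and compare the signatures of the remaining matrix at $s=0$ and $s=\im\infty$. Section \ref{sec:6} treats the other frames and the nonlinear problem, and Section \ref{sec:app} contains the applications.

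Singular rescaling, the real and imaginary structure imposed by reversibility, and block decoupling are used for small amplitude waves by Berti, Maspero and Ventura \cite{BMV} and by Maspero and Radakovic \cite{MR}. In our setting the decoupling is a Schur complement, and it rests on a coercivity property that holds at all amplitudes. Finding a growing mode by comparing signatures at small and large growth rates is the method of Lin and Strauss \cite{LS} for equilibria. The principle that causality makes instability independent of the frame is taken from Gavassino \cite{Ga}. The nonlinear argument follows Grenier \cite{Gr}; see \cite{HN} for its use on Vlasov--Maxwell equilibria.

\section{The long-wave spectrum of a light wave}\label{sec:2}

We denote by $\av{\cdot}$ the mean over a period in $t$. Dot products and bilinear forms are extended to complex vectors \emph{without} conjugation. For a $T$-periodic function $b(t)\in\C^3$ we put $\ell_b:=Z\,v\cdot b$, and we set
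\begin{equation}\label{not}
\bar v:=\av{v_3},\qquad \tg:=\gamma-\av\gamma,\qquad \eta:=\av{v_3\tg},\qquad K:=\av{|\dot A|^2}>0 .
\end{equation}
The functions $\bar v,\tg,\eta$ are bounded uniformly in $P$, and $\ell_{\dot A}=\pa_t\tg$. We write $\pa_3F$ for $\pa_{P_3}F$, and $\Pi$ for the orthogonal projection onto $\be_3^\perp$.

\medskip
\noindent{\bf The equation for the potential.} Let $\kappa>0$ and $\Im s>0$, and put $\e:=\im\kappa$, $w:=v_3-s$. Since $\Re(\e w)=\kappa\Im s>0$, the operator $\cR:=\e(\pa_t+\e w)^{-1}$ is defined on $T$-periodic functions, for each $P$, by
\begin{equation}\label{R}
(\cR h)(t)=\e\int_{-\infty}^t\exp\Big(-\e\int_\tau^tw\,\di t'\Big)h(\tau)\,\di\tau .
\end{equation}
On $T$-periodic vector functions define
\begin{equation}\label{T}
\cT_{s,\kappa}b:=(\pa_t-\e s)^2b+\kappa^2\Pi b+W''(A)b+\int Zv\,\pa_3F\;\cR\ell_b .
\end{equation}

\begin{lemma}\label{lem:pot}
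If $\cT_{s,\kappa}b=0$ for some $T$-periodic $b\neq0$ of class $H^1$, then there is a growing mode with $k=\kappa\be_3$ and $\lambda=-\im\kappa s$.
\end{lemma}

\begin{proof}
The equation shows that $b$ is smooth. Put $\mathsf a:=e^{\lambda t}b$, $h:=e^{\lambda t}\pa_3F\,\cR\ell_b$, and
\[
f:=h-Z\,\mathsf a\cdot\nabla F,\qquad E:=\dot{\mathsf a},\qquad B:=-\im k\times\mathsf a .
\]
The third equation of \eqref{lin} holds by construction. Since $v\times B=\im(k\cdot v)\mathsf a-\im(v\cdot\mathsf a)k$, the first one becomes $(\pa_t+\im\kappa v_3)h=\im\kappa\,\pa_3F\,Zv\cdot\mathsf a$, which is the definition of $\cR$. An integration by parts gives
\begin{equation}\label{Wpp}
W''(A)\mathsf a=-\int Z^2v\,(\mathsf a\cdot\nabla F),
\end{equation}
so the second one becomes $\cT_{s,\kappa}b=0$. Smoothness and decay in $P$ follow from \eqref{R}. Finally $E\ne0$, because $\pa_t+\lambda$ is injective on periodic functions.
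\end{proof}

\noindent{\bf Symmetries.} In the circular case, let $X$ be the space of all $T$-periodic $H^1$ functions with values in $\R^3$. In the linear case, let $X$ be the subspace fixed by the involution
\begin{equation}\label{half}
b(t)\mapsto(b_1,-b_2,b_3)(t+\tfrac T2).
\end{equation}
This involution fixes $A$ and commutes with $\cT_{s,\kappa}$, by the change of variable $P_2\mapsto-P_2$. In both cases $A$, $\dot A$ and $\be_3$ belong to $X$. Let $\cC$ be the space of constant vectors in $X$ orthogonal to $\be_3$. Its dimension is
\[
d=1\ \text{ (linear polarization)},\qquad d=2\ \text{ (circular polarization)}.
\]

Both types of wave are \emph{reversible}: with $\mathsf S:=\operatorname{diag}(1,1,-1)$ and $(\cS b)(t):=\mathsf Sb(-t)$, we have $\cS A=A$. Write $X=X_+\oplus X_-$ for the eigenspaces of $\cS$. Then $A\in X_+$, $\cC\subset X_+$ and $\dot A,\be_3\in X_-$. From $\gamma(-t,\mathsf SP)=\gamma(t,P)$ and $v(-t,\mathsf SP)=\mathsf Sv(t,P)$ we obtain the following parities in $P_3$, for $b_\pm\in X_\pm$:
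\begin{equation}\label{par}
\av{\tg^2},\ \av{\ell_{b_+}},\ \av{\tg\ell_{b_+}}\ \text{ are even};\qquad
\pa_3F,\ \bar v,\ \eta,\ \av{\ell_{b_-}},\ \av{\tg\ell_{b_-}}\ \text{ are odd}.
\end{equation}

\noindent{\bf The Hessian of the action.} The second variation of the action of \eqref{ODE} is the $\cS$-invariant form
\[
Q(b,b'):=\av{\dot b\cdot\dot b'-W''(A)b\cdot b'},\qquad Q(b):=Q(b,b).
\]
It is negative definite on constants, and differentiating \eqref{ODE} gives $Q(\dot A,\cdot)=0$. Let
\[
Y:=\{y\in X:\ \av{y\cdot\dot A}=0,\ \ Q(y,c)=0\text{ for all constants }c\in X\},\qquad Y_\pm:=Y\cap X_\pm .
\]
Then
\begin{equation}\label{split}
X=Y\oplus\cC\oplus\R\dot A\oplus\R\be_3 ,
\end{equation}
and this splitting is $Q$-orthogonal and $\cS$-invariant. The next lemma is the only step of the instability proof that uses Assumption B.

\begin{lemma}\label{lem:split}
There is $c_0>0$ such that $Q(y)\ge c_0\|y\|_{H^1}^2$ for all $y\in Y$.
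\end{lemma}

\begin{proof}
We claim that $Q$ is positive definite on a subspace $X_0\subset X$ of codimension $d+2$. Assume this for the moment. If $Q(y)\le0$ for some $y\in Y\setminus\{0\}$, then $Q\le0$ on $\R y\oplus\cC\oplus\R\dot A\oplus\R\be_3$. This space has dimension $d+3$ and so meets $X_0$ nontrivially, a contradiction. Hence $Q$ is positive definite on $Y$. It is coercive because it is a compact perturbation of the squared $H^1$ norm.

To prove the claim, use \eqref{G} to write
\begin{equation}\label{Qsplit}
Q(b)=\sum_{j=1}^3\av{\dot b_j^2-q(A)b_j^2}+\av{G(A)b\cdot b}.
\end{equation}

\emph{Circular polarization.} Here $q(A)=\omega^2$. Take $X_0:=\{\av b=0,\ \av{b\cdot\dot A}=0\}$. On $X_0$ both parts of \eqref{Qsplit} are nonnegative, by Wirtinger's inequality and Assumption B. If $Q(b)=0$, then $b$ is a first harmonic, $b_1=0$ and $b\cdot A_\perp\equiv0$. Write $b_2+\im b_3=z_+e^{\im\omega t}+z_-e^{-\im\omega t}$. The last condition reads $\Re(z_++z_-e^{-2\im\omega t})\equiv0$, so $z_-=0$ and $z_+\in\im\R$. Thus $b\in\R\dot A$, and therefore $b=0$.

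\emph{Linear polarization.} The Hill operator $-\pa_t^2-q(A(t))$ has an even potential of period $T/2$. By the oscillation theorem \cite[Theorems 2.3.1 and 3.1.2]{Ea}, its periodic eigenvalues $\nu_j$ and antiperiodic eigenvalues $\nu_j'$ satisfy
\[
\nu_0<\nu_1'\le\nu_2'<\nu_1\le\nu_2<\nu_3'\le\dots,
\]
and an antiperiodic eigenfunction with exactly one zero per period belongs to $\nu_1'$ or $\nu_2'$. The function $A_2$ is such an eigenfunction, with eigenvalue $0$. Hence $\nu_1>0$ and $\nu_3'>0$.

Even antiperiodic eigenfunctions correspond to the problem on $[0,T/4]$ with a Neumann condition at $0$ and a Dirichlet condition at $T/4$. Being positive, $A_2$ is the simple ground state of this problem. Since $\nu_3'>0$, at most one odd antiperiodic eigenfunction has a nonpositive eigenvalue.

Define $X_0$ by three conditions: $b_1$ and $b_3$ are $L^2$-orthogonal to the periodic ground state, and $b_2$ is $L^2$-orthogonal to the lowest odd antiperiodic eigenfunction. On $X_0$ the sum in \eqref{Qsplit} is nonnegative, and it vanishes only on multiples of $A_2\be_2$. On nonzero multiples of $A_2\be_2$ the last term of \eqref{Qsplit} is positive, by Assumption B.
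\end{proof}

The following theorem is the precise form of our spectral result. A subscript $\C$ denotes complexification.

\begin{theorem}\label{main2}
There are $\sigma_*,\kappa_0>0$, a closed disc $\mathbb D\subset\{\Im s>0\}$ centered at $\im\sigma_*$, and matrices $\tM_\kappa(s)$ of size $d+2$, defined for $0\le\kappa<\kappa_0$ and holomorphic near $\mathbb D$, such that:
\begin{itemize}
\item[(i)] $\tM_\kappa=\tM_0+O(\kappa)$ uniformly on $\mathbb D$;
\item[(ii)] for $\kappa>0$ and $s\in\mathbb D$, the operator $\cT_{s,\kappa}$ has a nontrivial kernel in $X_\C$ if and only if $\det\tM_\kappa(s)=0$;
\item[(iii)] $\im\sigma_*$ is an isolated zero of $\det\tM_0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(i), given Theorem \ref{main2}]
By Rouch\'e's theorem, for all small $\kappa>0$ the function $\det\tM_\kappa$ has a zero $s(\kappa)$, with $s(\kappa)\to\im\sigma_*$. Lemma \ref{lem:pot} gives a growing mode with $\lambda=-\im\kappa s(\kappa)=\sigma_*\kappa+o(\kappa)$.
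\end{proof}

\section{Perturbative approach to the long-wave limit}\label{sec:3}

The bilinear form $-\av{\cT_{s,\kappa}b\cdot b'}$ on $X_\C$ is
\begin{equation}\label{cQ}
\cQ_{s,\kappa}(b,b')=Q(b,b')+2\e s\av{\dot b\cdot b'}+\e^2\av{(\Pi-s^2)b\cdot b'}-\int\pa_3F\,\av{\ell_{b'}\,\cR\ell_b}.
\end{equation}
It is bounded, and holomorphic in $s$. If $b\in X_\C$ and $\cQ_{s,\kappa}(b,\cdot)=0$ on $X_\C$, then $\cT_{s,\kappa}b=0$. In the linear case this uses the fact that $\cT_{s,\kappa}$ commutes with \eqref{half}.

All estimates in this section are uniform in $P$, and uniform for $s$ in compact subsets of $\{\Im s>0\}$.

\begin{lemma}[Averaging]\label{lem:av}
For $T$-periodic $h$,
\[
\Big\|\cR h-\frac{\av h}{\bar v-s}\Big\|_\infty\le C\kappa\|h\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $r=\cR h$. By \eqref{R}, $\|r\|_\infty\le\|h\|_\infty/\Im s$. The equation $\dot r=\e(h-wr)$ then gives $\|r-\av r\|_\infty\le C\kappa\|h\|_\infty$, and its mean gives $\av{wr}=\av h$. Hence $(\bar v-s)\av r=\av h+O(\kappa\|h\|_\infty)$. We conclude since $|\bar v-s|\ge\Im s$.
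\end{proof}

The limit of \eqref{cQ} as $\kappa\to0$ has $\dot A$ in its kernel for every $s$. To remove this degeneracy we enlarge that direction by the factor $1/\e$.

\begin{proposition}[Singular rescaling]\label{prop:resc}
In the norm of bilinear forms on $X_\C\times\C$,
\[
\cQ_{s,\kappa}\Big(b+\frac\psi\e\dot A,\ b'-\frac{\psi'}\e\dot A\Big)=M_s\big((b,\psi),(b',\psi')\big)+O(\kappa).
\]
Here $M_s$ is the symmetric bilinear form whose quadratic form is
\begin{equation}\label{M}
M_s[b,\psi]=Q(b)-4s\psi\av{\dot A\cdot\dot b}+(s^2K-K_1)\psi^2-2\psi\int\pa_3F\,\av{\tg\ell_b}
-\int\pa_3F\,\frac{(\av{\ell_b}-\psi\eta)^2}{\bar v-s},
\end{equation}
and $K_1:=\av{|\Pi\dot A|^2}-\int\pa_3F\,\av{v_3\tg^2}$.
\end{proposition}

\begin{proof}
Since $Q(\dot A,\cdot)=0$ and $\av{\ddot A\cdot\dot A}=0$, the first three terms of \eqref{cQ} give
\[
Q(b,b')-2s\psi\av{\dot A\cdot\dot b'}-2s\psi'\av{\dot A\cdot\dot b}+\psi\psi'\big(s^2K-\av{|\Pi\dot A|^2}\big)+O(\kappa).
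\]
For the last term recall that $\ell_{\dot A}=\pa_t\tg$, and put $r:=\cR(\ell_b+\psi\,\pa_t\tg/\e)$. From $\pa_t\tg=(\pa_t+\e w)\tg-\e w\tg$ we get
\[
r=\psi\tg+\cR(\ell_b-\psi w\tg).
\]
Moreover $\dot r=\e(\ell_b-wr)+\psi\,\pa_t\tg$, so an integration by parts gives
\[
-\e^{-1}\av{r\,\pa_t\tg}=\e^{-1}\av{\tg\dot r}=\av{\tg\ell_b}-\av{w\tg r}.
\]
Combining the two formulas we obtain the exact identity
\begin{align*}
\av{(\ell_{b'}-\psi'\pa_t\tg/\e)\,r}
={}&\av{(\ell_{b'}-\psi'w\tg)\,\cR(\ell_b-\psi w\tg)}\\
&+\psi\av{\tg\ell_{b'}}+\psi'\av{\tg\ell_b}-\psi\psi'\av{w\tg^2},
\end{align*}
in which no negative power of $\e$ is left. Apply Lemma \ref{lem:av} to the first term, noting that $\av{w\tg}=\eta$. Then multiply by $-\pa_3F$ and integrate. Since $\int\pa_3F\av{\tg^2}=0$ by \eqref{par}, we arrive at \eqref{M}.
\end{proof}

The constant vector $\be_3$ acts as an electrostatic potential.

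\begin{lemma}\label{lem:gauge}
For $\phi\in\C$, the value $M_s[b+s^{-1}\phi\,\be_3,\psi]$ is obtained from \eqref{M} by replacing $\av{\ell_b}-\psi\eta$ with $\av{\ell_b}-\psi\eta+Z\phi$ in the last term.
\end{lemma}

\begin{proof}
By \eqref{Wpp},
\begin{equation}\label{Qe3}
Q(\be_3,b)=\int Z\,\pa_3F\,\av{\ell_b}.
\end{equation}
Put $\chi:=\phi/s$ and $\Xi:=\av{\ell_b}-\psi\eta$. When $\chi\be_3$ is added to $b$, the second and third terms of \eqref{M} do not change. The first and fourth together increase by
\[
\int\pa_3F\,\big(2Z\chi\Xi+Z^2\chi^2\bar v\big).
\]
In the last term $\Xi$ becomes $\Xi+Z\chi\bar v=(\Xi+Z\phi)+Z\chi(\bar v-s)$. That term therefore equals the claimed expression minus
\[
\int\pa_3F\,\big(2Z\chi(\Xi+Z\phi)+Z^2\chi^2(\bar v-s)\big).
\]
The difference of the last two displays is a multiple of $\int Z^2\pa_3F=0$.
\end{proof}

For $y\in Y_\C$ and $\zeta=(c,\psi,\phi)\in\cC_\C\times\C^2\simeq\C^{d+2}$, define
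\begin{equation}\label{cM}
\cM_{s,\kappa}\big((y,\zeta),(y',\zeta')\big):=\cQ_{s,\kappa}\Big(y+c+\frac\phi s\be_3+\frac\psi\e\dot A,\ \ y'+c'+\frac{\phi'}s\be_3-\frac{\psi'}\e\dot A\Big).
\end{equation}
By \eqref{split}, both substitutions are isomorphisms onto $X_\C$. Proposition \ref{prop:resc} gives
\begin{equation}\label{conv}
\cM_{s,\kappa}=\cM_{s,0}+O(\kappa),
\end{equation}
where $\cM_{s,0}$ is the symmetric form described in Lemma \ref{lem:gauge}, with $b=y+c$.

\section{Real representation of the limit form}\label{sec:4}

\begin{lemma}\label{lem:mu}
The function $\mu:=-\pa_3F/\bar v$ is well defined for $P_3\neq0$. It is even in $P_3$, nonnegative, integrable and not identically zero.
\end{lemma}

\begin{proof}
The function $\bar v$ is odd in $P_3$, and $\pa_{P_3}\bar v=\av{(1-v_3^2)/\gamma}\ge m^2\av{\gamma^{-3}}$. Hence $\bar v/P_3\ge C^{-1}(1+|P|)^{-3}$. By (A1), the function $-\pa_3F/P_3$ is nonnegative, bounded, rapidly decreasing and not identically zero.
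\end{proof}

\begin{proposition}\label{prop:real}
Let $\sigma>0$, $y_\pm\in Y_\pm$, $c\in\cC$ and $\psi,\phi\in\R$. The value of the quadratic form $\cM_{\im\sigma,0}$ at $(y_++\im y_-,\,c,\,\im\psi,\,\phi)$ is the real number
\begin{equation}\label{N}
\begin{aligned}
N_\sigma:={}&Q(y_+)+Q(c)-Q(y_-)+4\sigma\psi\av{\dot A\cdot\dot y_+}+(\sigma^2K+K_1)\psi^2\\
&+2\psi\int\pa_3F\,\av{\tg\ell_{y_-}}
+\int\mu\,\frac{\bar v^2(\Xi_+^2-\Xi_-^2)-2\sigma\bar v\,\Xi_+\Xi_-}{\bar v^2+\sigma^2},
\end{aligned}
\end{equation}
where $\Xi_+:=\av{\ell_{y_++c}}+Z\phi$ and $\Xi_-:=\av{\ell_{y_-}}-\psi\eta$.
\end{proposition}

\begin{proof}
The spaces $Y_+$, $Y_-$ and $\cC$ are $Q$-orthogonal. Also $\av{\dot A\cdot\dot y_-}=0$ because $A\in X_+$, and $\int\pa_3F\av{\tg\ell_{y_++c}}=0$ by \eqref{par}. This accounts for all the terms but the last, which by Lemma \ref{lem:gauge} equals
\[
\int\mu\,\frac{\bar v^2+\im\sigma\bar v}{\bar v^2+\sigma^2}\,(\Xi_++\im\,\Xi_-)^2 .
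\]
By \eqref{par}, $\Xi_+$ is even in $P_3$ while $\Xi_-$ and $\bar v$ are odd. So the imaginary part of the integrand is odd and integrates to zero.
\end{proof}

The coefficient of $\psi^2$ in \eqref{N} at $\sigma=0$ measures the diffraction of the wave. It has a sign at every amplitude.

\begin{lemma}\label{lem:D}
The number $D:=K_1-\int\mu\,\eta^2$ is positive.
\end{lemma}

\begin{proof}
We have $D=\av{|\Pi\dot A|^2}+\int\pa_3F\,\big(\av{v_3\tg}^2/\bar v-\av{v_3\tg^2}\big)$. The bracket does not change if a function of $P$ alone is added to $\tg$, so we may replace $\tg$ by $\gamma$. Since $v_3\gamma=P_3+ZA_3$ and $\av{A_3}=0$,
\begin{equation}\label{D}
D=\av{|\Pi\dot A|^2}+\int(-\pa_3F)\Big(\av{(P_3+ZA_3)\gamma}-\frac{P_3^2}{\bar v}\Big).
\end{equation}

\emph{Linear polarization.} Here $A_3=0$ and $\bar v=P_3\av{\gamma^{-1}}$. By (A1) and the Cauchy--Schwarz inequality,
\[
D=K+\int(-P_3\pa_3F)\Big(\av\gamma-\frac1{\av{\gamma^{-1}}}\Big)\ge K>0 .
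\]

\emph{Circular polarization.} By \eqref{ODE} and $v_3=\pa_{P_3}\gamma$,
\[
\av{|\Pi\dot A|^2}=\av{\dot A_3^2}=\av{A_3\,\pa_{A_3}W(A)}=\int F\av{ZA_3v_3}=\int(-\pa_3F)\av{ZA_3\gamma}.
\]
Let $\rho:=|P_\perp|>0$ and $\mathfrak a:=|Z|a$, and let $\vartheta$ be the oriented angle from $P_\perp$ to $ZA_\perp(t)$. Then $\av\cdot$ is the mean over $\vartheta\in[0,2\pi]$, and
\[
\gamma^2=m^2+P_1^2+\rho^2+\mathfrak a^2+2\rho\,\mathfrak a\cos\vartheta .
\]
Since $\gamma$ is even in $\vartheta$, we have $\av{ZA_3\gamma^{\pm1}}=P_3(\mathfrak a/\rho)\av{\gamma^{\pm1}\cos\vartheta}$. Therefore \eqref{D} becomes
\[
D=\int(-P_3\pa_3F)\Big(I_1-\frac1{I_2}\Big),\qquad
I_1:=\Big\langle\Big(1+\frac{2\mathfrak a}\rho\cos\vartheta\Big)\gamma\Big\rangle,\quad
I_2:=\Big\langle\Big(1+\frac{\mathfrak a}\rho\cos\vartheta\Big)\frac1\gamma\Big\rangle .
\]
Here $I_2=\bar v/P_3>0$, and $I_1I_2>1$ by Lemma \ref{lem:ineq}. Thus $D>0$.
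\end{proof}

\section{Block decoupling}\label{sec:5}

We regard $N_\sigma$ as a quadratic form in $y=(y_+,y_-)\in Y$ and $\zeta=(c,\psi,\phi)\in\R^{d+2}$. Its $Y\times Y$ block, evaluated on the pair $(y_+,y_-)$, $(y_+,-y_-)$, equals
\begin{equation}\label{LM}
Q(y_+)+Q(y_-)+\int\frac{\mu\,\bar v^2}{\bar v^2+\sigma^2}\big(\av{\ell_{y_+}}^2+\av{\ell_{y_-}}^2\big)\ \ge\ c_0\|y\|_{H^1}^2 ,
\end{equation}
by Lemmas \ref{lem:split} and \ref{lem:mu}. By the Lax--Milgram lemma this block is invertible, with inverse bounded uniformly in $\sigma$.

Let $\tN_\sigma$ be the corresponding Schur complement. It is the real symmetric matrix of size $d+2$ such that $\tN_\sigma\zeta\cdot\zeta$ is the value of $N_\sigma(\cdot,\zeta)$ at its unique critical point. It depends continuously on $\sigma\in(0,\infty)$.

\begin{lemma}[Small growth rates]\label{lem:small}
For small $\sigma>0$, the matrix $\tN_\sigma$ has at least two positive eigenvalues.
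\end{lemma}

\begin{proof}
The quotients $\bar v^2/(\bar v^2+\sigma^2)$ and $\sigma\bar v/(\bar v^2+\sigma^2)$ are bounded by $1$ in modulus. As $\sigma\to0$ they tend almost everywhere to $1$ and $0$ respectively. Since $\mu$ is integrable, $N_\sigma$ converges in norm to a form $N_0$, and so $\tN_\sigma$ converges to its Schur complement $\tN_0$. For $c=0$, the form $N_0$ is the sum of
\begin{align*}
N^+(y_+,\phi)&=Q(y_+)+\int\mu\,(\av{\ell_{y_+}}+Z\phi)^2,\\
N^-(y_-,\psi)&=-Q(y_-)+K_1\psi^2+2\psi\int\pa_3F\av{\tg\ell_{y_-}}-\int\mu\,(\av{\ell_{y_-}}-\psi\eta)^2 .
\end{align*}
The critical value of $N^+$ in $y_+$ is an attained minimum. It is positive when $\phi\neq0$, because $N^+=0$ forces $y_+=0$ and then $\phi^2\int\mu Z^2=0$. The critical value of $N^-$ in $y_-$ is a maximum, so it is at least $N^-(0,\psi)=D\psi^2$. By Lemma \ref{lem:D}, $\tN_0$ is positive definite on the plane $\{c=0\}$. The same holds for $\tN_\sigma$ with $\sigma$ small.
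\end{proof}

\begin{lemma}[Large growth rates]\label{lem:large}
For large $\sigma$, the matrix $\tN_\sigma$ has one positive and $d+1$ negative eigenvalues.
\end{lemma}

\begin{proof}
Substitute $\psi=\tau/\sigma$ and $\phi=\sigma\chi$, which does not change the signature. Up to a form of norm $O(1/\sigma)$, the last integral in \eqref{N} becomes
\[
\int\mu\,\big(Z^2\chi^2\bar v^2-2Z\chi\bar v\av{\ell_{y_-}}\big)=-\chi^2Q(\be_3)+2\chi\,Q(\be_3,y_-)=-\chi^2Q(\be_3),
\]
where we used \eqref{Qe3} and the definition of $Y$. Hence, in norm,
\[
N_\sigma\to Q(y_+)+4\tau\av{\dot A\cdot\dot y_+}+K\tau^2-Q(y_-)+Q(c)-\chi^2Q(\be_3)\qquad\text{as }\sigma\to\infty .
\]
The Schur complement therefore converges to
\begin{equation}\label{Ninf}
Q(c)+\mathfrak f\,\tau^2-Q(\be_3)\chi^2,\qquad
\mathfrak f:=\min_{y\in Y_+}\big(Q(y)+4\av{\dot A\cdot\dot y}+K\big).
\end{equation}
Let $y_*$ be the component of $-A$ in $Y$ with respect to \eqref{split}. It lies in $Y_+$, and it differs from $-A$ by a constant because $\av{A\cdot\dot A}=0$. Since $W''>0$, we have $Q(y_*)\le K$. Thus
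\[
\mathfrak f\le K-4K+K=-2K<0 .
\]
As $Q$ is negative definite on constants, \eqref{Ninf} is nondegenerate with exactly one positive direction. This signature persists for large $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{lem:small} and \ref{lem:large}, the second largest eigenvalue of $\tN_\sigma$ is positive for small $\sigma$ and negative for large $\sigma$. Hence $\det\tN_{\sigma_*}=0$ for some $\sigma_*>0$.

The set of $s$ in the upper half plane for which the $Y_\C\times Y_\C$ block of $\cM_{s,0}$ is invertible is open. By Proposition \ref{prop:real} and \eqref{LM} it contains the positive imaginary axis. Let $\Omega$ be its connected component containing this axis, and let $\tM_0(s)$ be the Schur complement of that block. It is holomorphic in $\Omega$, and
\[
\tN_\sigma=\mathsf D\,\tM_0(\im\sigma)\,\mathsf D,\qquad \mathsf D:=\operatorname{diag}(\mathrm{Id}_d,\im,1).
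\]
So $\det\tM_0$ vanishes at $\im\sigma_*$. By Lemma \ref{lem:large} it does not vanish identically in $\Omega$. This proves (iii).

Choose a closed disc $\mathbb D\subset\Omega$ centered at $\im\sigma_*$. By \eqref{conv}, for small $\kappa$ the $Y_\C\times Y_\C$ block of $\cM_{s,\kappa}$ is invertible for $s$ in a neighborhood of $\mathbb D$. Its Schur complement $\tM_\kappa(s)$ is holomorphic and satisfies (i). Finally, $\det\tM_\kappa(s)=0$ if and only if $\cM_{s,\kappa}((y,\zeta),\cdot)=0$ for some $(y,\zeta)\ne0$. By \eqref{cM} and the remark after \eqref{cQ}, this gives (ii).
\end{proof}

\section{Other inertial frames and nonlinear instability}\label{sec:6}

Let $\mathcal H$ be the Hilbert space of triples $(f,E,B)$ with $(1+|P|^2)f\in L^2$ and $E,B\in\C^3$. For $k\in\C^3$, system \eqref{lin} is a linear differential equation in $\mathcal H$. Its generator is bounded, $T$-periodic and norm continuous in $(t,k)$. Let $\cU_k$ be its monodromy operator, with spectral radius $r(\cU_k)$, and set
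\[
\Lambda(k):=\max\Big\{|\Im k|,\ \frac1T\log r(\cU_k)\Big\}.
\]
Every growing mode with wave vector $k$ has $\Re\lambda\le\Lambda(k)$.

\begin{lemma}\label{lem:floq}
The function $\Lambda$ is continuous on $\C^3$, and $\Lambda(k)\le|\Im k|+C_0$ with $C_0$ independent of $k$. If $\Lambda(k)>|\Im k|$, there is a growing mode with wave vector $k$ and $\Re\lambda=\Lambda(k)$. It satisfies $|\hat f|\le C|\nabla F|$ and $(\hat E,\hat B)\not\equiv0$.
\end{lemma}

\begin{proof}
The generator is the sum of $(f,E,B)\mapsto(-\im k\cdot vf,\ \im k\times B,\ -\im k\times E)$ and of an operator of finite rank that does not depend on $k$. Since $|v|<1$, the first part generates a propagator of norm at most $e^{|\Im k||t-\tau|}$. Gronwall's lemma gives the upper bound.

By Duhamel's formula, $\cU_k$ is a compact perturbation of an operator of norm at most $e^{T|\Im k|}$. By the analytic Fredholm theorem, its spectrum outside the disc of this radius consists of isolated eigenvalues of finite multiplicity. The map $k\mapsto\cU_k$ is norm continuous. Under such perturbations the spectrum is upper semicontinuous and isolated eigenvalues of finite multiplicity move continuously \cite[Section IV.3]{Ka}. Hence $\Lambda$ is continuous.

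If $\Lambda(k)>|\Im k|$, an eigenvalue of largest modulus gives a solution $e^{\lambda t}\hat U(t)$ with $\hat U$ periodic and $\Re\lambda=\Lambda(k)$. Since $\Re\lambda>|\Im k|$, the Vlasov equation can be integrated from $-\infty$:
\[
\hat f(t)=-Z\int_{-\infty}^t\exp\Big(-\int_\tau^t(\lambda+\im k\cdot v)\,\di t'\Big)\,(\hat E+v\times\hat B)(\tau)\cdot\nabla F\,\di\tau .
\]
The remaining assertions follow from this formula, as do smoothness and decay in $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The function $r\mapsto\Lambda(\kappa\be_3-\im r\beta)-r$ is continuous on $[0,\infty)$. It is positive at $r=0$ by part (i). It is at most $C_0-(1-|\beta|)r$, so it vanishes at some $r>0$. For $k=\kappa\be_3-\im r\beta$ we then have $\Lambda(k)=r>r|\beta|=|\Im k|$, and Lemma \ref{lem:floq} gives a growing mode with $\Re\lambda=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlin}]
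Let $U=(f,E,B)$ be the difference between a solution and the wave, in the variables $(t,x_3,P)$. It satisfies
\[
\pa_tU=\cL U+\cB(U,U),\qquad \cB(U,U'):=\big(-Z(E+v\times B)\cdot\nabla_Pf',\,0,\,0\big),
\]
where $\cL=\cL(t)$ acts on each Fourier mode as in \eqref{lin}. The function $v$ is bounded together with all its derivatives, $\operatorname{div}_P(E+v\times B)=0$, and the fields depend on one space variable. So the Leibniz rule, the embedding $H^1\subset L^\infty$ in $x_3$ and integration by parts give, for $n\ge4$,
\begin{equation}\label{en}
\begin{gathered}
(\cL U,U)_n\le C_n\|U\|_n^2,\qquad (\cB(U,U'),U')_n\le C_n\|U\|_n\|U'\|_n^2,\\
\|\cB(U,U')\|_n\le C_n\|U\|_n\|U'\|_{n+1}.
\end{gathered}
\end{equation}
By the usual iteration for symmetric hyperbolic systems (compare \cite{Wo,HN}), these estimates give a local solution, which continues as long as $\|U\|_n$ stays bounded.

\emph{Step 1: choice of the mode.} Put $\Lambda_j:=\Lambda(2\pi j\be_3/L)$ and $\bar\Lambda:=\sup_{j\in\mathbb Z}\Lambda_j\le C_0$. For large $L$ we have $\Lambda_1>0$ by Theorem \ref{main}(i). We also have $2\Lambda_1>\Lambda_0$: this is clear if $\Lambda_0=0$, and follows from the continuity of $\Lambda$ otherwise. Hence there is $j_*\neq0$ such that $\Lambda_*:=\Lambda_{j_*}$ satisfies $2\Lambda_*>\bar\Lambda>0$. Take the mode of Lemma \ref{lem:floq} and set
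\[
U_1:=\Re\big(e^{\lambda t+2\pi\im j_*x_3/L}\hat U(t)\big),\qquad \Re\lambda=\Lambda_*,\qquad \|U_1(0)\|_n=1 .
\]

\emph{Step 2: approximate solution.} For $l\ge2$ define $U_l$ by
\[
\pa_tU_l=\cL U_l+\sum_{i=1}^{l-1}\cB(U_i,U_{l-i}),\qquad U_l(0)=0 .
\]
Each $U_l$ has finitely many Fourier modes. We claim that $\|U_l(t)\|_{n'}\le C_{l,n'}e^{l\Lambda_*t}$ for all $n'$ and all $t\ge0$. By induction, the source term satisfies these bounds. Fix $\Lambda'\in(\bar\Lambda,2\Lambda_*)$. On each Fourier mode the propagator is $O(e^{\Lambda'(t-\tau)})$ in $\mathcal H$, so Duhamel's formula proves the claim for $n'=0$. This controls the fields in every norm. The component $f_l$ then solves a free transport equation whose source is $O(e^{l\Lambda_*t})$ in every norm. On a fixed Fourier mode, free transport increases $P$-derivatives at most polynomially in time. The claim follows.

Let $U^{\rm a}:=\sum_{l=1}^r\delta^lU_l$ and $z(t):=\delta e^{\Lambda_*t}$. While $z\le1$, we have $\|U^{\rm a}\|_{n+1}\le C_rz$, and $U^{\rm a}$ solves the equation up to an error of size at most $C_rz^{r+1}$ in the norm $\|\cdot\|_n$.

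\emph{Step 3: the exact solution.} Let $U$ have initial datum $\delta U_1(0)$. This datum satisfies the divergence constraints. The corresponding distribution functions are nonnegative for small $\delta$, because $|\hat f|\le C|\nabla F|\le CF$. The flow preserves both properties. By \eqref{en}, the difference $V:=U-U^{\rm a}$ satisfies $V(0)=0$ and
\[
\frac{\di}{\di t}\|V\|_n\le C_n'\big(1+\|U^{\rm a}\|_{n+1}+\|V\|_n\big)\|V\|_n+C_rz^{r+1},
\]
with $C_n'$ independent of $r$. Fix $r$ so that $(r+1)\Lambda_*>3C_n'$. Gronwall's lemma and a continuity argument show that, for small $\theta>0$, the solution exists and satisfies $\|V\|_n\le Cz^{r+1}$ as long as $z\le\theta$.

Choose $t_0$ with $(\hat E,\hat B)(t_0)\ne0$, and let $T_\delta$ be the largest time in $t_0+T\mathbb Z$ at which $z\le\theta$. Then $T_\delta=O(|\log\delta|)$ and $z(T_\delta)\ge\theta e^{-\Lambda_*T}$. The Fourier coefficient of index $j_*$ of $(E,B)(T_\delta)$ has modulus at least $C^{-1}\theta-C\theta^2$, with $C$ independent of $\theta$ and $\delta$. Since $j_*\ne0$, fixing $\theta$ small concludes the proof.
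\end{proof}

\section{Applications}\label{sec:app}

The following criterion for Assumption B involves no condition on the wave.

\begin{lemma}\label{lem:mix}
Let Assumption {\rm A} hold, and suppose that each profile is a superposition of Gaussians centered on the axis of propagation:
\[
F_\alpha(P)=\int_{(0,\infty)\times\R}e^{-\tau|P-\xi\be_1|^2}\,\di\nu_\alpha(\tau,\xi),\qquad \nu_\alpha\ge0 .
\]
If at least one of the measures $\nu_\alpha$ is not carried by a line $\{\xi=\mathrm{const}\}$, then Assumption {\rm B} holds.
\end{lemma}

\begin{proof}
Insert into \eqref{ODE} the formula
\[
\sqrt{m^2+|p|^2}=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-r(m^2+|p|^2)}\big)\,r^{-3/2}\,\di r .
\]
It may be differentiated twice under the integral sign, since the Hessian of $e^{-r|p|^2}$ is $O(r)$ uniformly in $p$. The integral of $e^{-r|P+ZA|^2}e^{-\tau|P-\xi\be_1|^2}$ with respect to $P$ is a positive multiple of
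\[
g(A):=e^{-\tau'|A-\xi'\be_1|^2},\qquad \tau':=\frac{Z^2r\tau}{r+\tau},\qquad \xi':=-\frac\xi Z .
\]
Hence there is a positive measure $\nu'$ in the variables $(\tau',\xi')$ such that
\[
W''(A)=\int\Big(2\tau'\,\mathrm{Id}-4\tau'^2(A-\xi'\be_1)\otimes(A-\xi'\be_1)\Big)g(A)\,\di\nu' .
\]
Applying this to a vector orthogonal to $\be_1$ and $A_\perp$ gives $q=\int2\tau'g\,\di\nu'$. Thus
\[
G(A)=\int4\tau'^2g(A)\,(A-\xi'\be_1)\otimes(A-\xi'\be_1)\,\di\nu'\ \ge0 .
\]
A null vector of $G(A)$ is orthogonal to $A-\xi'\be_1$ for at least two values of $\xi'$. It is therefore orthogonal to $\be_1$ and to $A_\perp$.
\end{proof}

\subsection{Streaming Maxwell--J\"uttner plasmas}

Consider the profiles
\begin{equation}\label{MJ}
F_\alpha(P)=C_\alpha\exp\Big(-\frac{\sqrt{m_\alpha^2+|P|^2}-u_\alpha P_1}{\Theta_\alpha}\Big),\qquad C_\alpha,\Theta_\alpha>0,\quad|u_\alpha|<1 .
\end{equation}
They describe species at temperature $\Theta_\alpha/\sqrt{1-u_\alpha^2}$ that stream through the wave frame with velocity $u_\alpha\be_1$.

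\begin{theorem}[Maxwell--J\"uttner]\label{thm:MJ}
Let the profiles be given by \eqref{MJ}, with at least one $u_\alpha\ne0$, and let {\rm (A2)} hold. Then the conclusions of Theorems \ref{thm:ex}, \ref{main} and \ref{nonlin} hold. In particular, every light wave is spectrally unstable in every inertial frame, and is nonlinearly unstable.
\end{theorem}

\begin{proof}
Condition (A1) and the bound $|\nabla F|\le2F/\Theta$ are immediate. We use the classical representation of \eqref{MJ} as a mixture of Gaussians, see \cite{BN}. It follows from
\[
e^{-\sqrt{m^2+|P|^2}/\Theta}=\frac1{2\sqrt\pi\,\Theta}\int_0^\infty\tau^{-3/2}e^{-1/(4\Theta^2\tau)}e^{-\tau(m^2+|P|^2)}\,\di\tau
\]
after multiplying by $e^{uP_1/\Theta}$ and completing the square. The centers are $\xi=u/(2\Theta\tau)$, and they fill a half line if $u\neq0$. Lemma \ref{lem:mix} gives Assumption B.
\end{proof}

\subsection{Light in a plasma at thermal equilibrium}

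Take a neutral plasma at rest in the laboratory, each species having a Maxwell--J\"uttner distribution of positive temperature. Take any phase velocity $c_{\rm ph}\in(1,\infty)$. In the wave frame the profiles are \eqref{MJ} with $u_\alpha=-1/c_{\rm ph}$, and $J_0=-\varrho_0\be_1/c_{\rm ph}$. Condition (A2) holds because $|\varrho_0|\le\sum|Z_\alpha|n_\alpha$. The laboratory frame corresponds to $\beta=\be_1/c_{\rm ph}$ in Theorem \ref{main}(ii).

By Theorem \ref{thm:MJ}, every light wave with phase velocity $c_{\rm ph}$ has a perturbation which, in the laboratory frame, is bounded in space and grows exponentially in time. This covers electrons on a fixed ion background, electron--ion plasmas with any mass ratio, and electron--positron plasmas.

\appendix

\section{Existence of the waves}\label{app:ex}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Given $a>0$, let $A_1$ be the minimum point of $W(\cdot,a,0)$ and put $\omega^2:=q(A_1,a,0)$. This is a circularly polarized wave.

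For linear polarization, consider functions $A=(A_1,A_2,0)$ in $H^1(0,T/4)$ with $A_2(T/4)=0$, and the functional
\[
S(A):=\max_{c\in\R}\int_0^{T/4}\Big(\frac12|\dot A|^2-W(A+c\,\be_1)\Big)\di t .
\]
The maximum is attained at a unique $c$, which depends smoothly on $A$ because $W''>0$. The functional is invariant under the addition of constants to $A_1$. Since $W$ is Lipschitz, $S$ is weakly lower semicontinuous, and it is coercive on $\{A_1(0)=0\}$. So it has a minimizer. After a translation we may assume $c=0$, and after replacing $A_2$ by $|A_2|$ we may assume $A_2\ge0$. The minimizer solves \eqref{ODE} with
\[
\dot A(0)=0,\qquad \dot A_1(T/4)=0,\qquad A_2(T/4)=0 .
\]
As $\ddot A_2=-q(A)A_2$, either $A_2>0$ on $[0,T/4)$ or $A_2\equiv0$.

Suppose that $A_2\equiv0$. The second variation in the direction $y\be_2$ gives
\begin{equation}\label{sv}
\int_0^{T/4}\big(\dot y^2-q(A)y^2\big)\di t\ge0\qquad\text{whenever }y(T/4)=0 .
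\end{equation}
If $A$ is constant, then $A=A^*$, and $y=\cos(2\pi t/T)$ contradicts the hypothesis on $T$. Otherwise $y:=\dot A_1\not\equiv0$ vanishes at both ends and solves $\ddot y=-W''_{11}(A)y$. Since $W''_{11}\le q$, equality holds in \eqref{sv}. So $y$ minimizes that form and satisfies the natural boundary condition $\dot y(0)=0$. Together with $y(0)=0$ this forces $y\equiv0$, again a contradiction.

Thus $A_2>0$ on $[0,T/4)$. Extend $A$ evenly about $t=0$. About $t=T/4$, extend $A_1$ evenly and $A_2$ oddly. The result is a linearly polarized wave.

Inequality \eqref{sv} holds for this wave too, with $A_2$ as ground state. Testing it with $\cos(2\pi t/T)$ gives $\min_tq(A(t))\le(2\pi/T)^2$. Since $q$ is continuous and positive, $\max|A|\to\infty$ as $T\to\infty$. Hence the conserved energy $\mathcal E=\frac12|\dot A|^2+W(A)$ tends to infinity. By \eqref{ODE} and convexity,
\[
K=\av{(A-A^*)\cdot\nabla W(A)}\ge\av{W(A)}-W(A^*)=\mathcal E-\tfrac12K-W(A^*),
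\]
so $K=\av{|E|^2}\to\infty$.
\end{proof}

\section{A technical lemma}

In this appendix $\av\cdot$ is the mean over $\vartheta\in[0,2\pi]$.

\begin{lemma}\label{lem:ineq}
Let $M,\rho,\mathfrak a>0$ and $\gamma:=(M^2+\rho^2+\mathfrak a^2+2\rho\,\mathfrak a\cos\vartheta)^{1/2}$. Then
\[
\Big\langle\Big(1+\frac{2\mathfrak a}\rho\cos\vartheta\Big)\gamma\Big\rangle\,
\Big\langle\Big(1+\frac{\mathfrak a}\rho\cos\vartheta\Big)\frac1\gamma\Big\rangle>1 .
\]
\end{lemma}

\begin{proof}
Define $r>0$ and $x\in(0,1)$ by $\max\gamma=r(1+x)$ and $\min\gamma=r(1-x)$. Then $r^2x=\rho\,\mathfrak a$ and $\gamma=rg$, where $g:=|1+xe^{\im\vartheta}|$. Moreover $2r>\rho+\mathfrak a+|\rho-\mathfrak a|\ge2\mathfrak a$. So $y:=\mathfrak a^2/r^2$ lies in $(0,1)$, and $\mathfrak a/\rho=y/x$. The product in the statement equals
\[
\Phi(y):=\Big(\av g+\frac{2y}x\av{g\cos\vartheta}\Big)\Big(\av{g^{-1}}+\frac yx\av{g^{-1}\cos\vartheta}\Big).
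\]
Integration by parts gives
\[
\av{g\cos\vartheta}=x\av{g^{-1}\sin^2\vartheta}>0,\qquad \av{g^{-1}\cos\vartheta}=-x\av{g^{-3}\sin^2\vartheta}<0 .
\]
So, for fixed $x$, $\Phi$ is a concave quadratic polynomial in $y$. By the Cauchy--Schwarz inequality $\Phi(0)\ge1$. It remains to show that $\Phi(1)>1$.

Parseval's identity for $(1+xe^{\im\vartheta})^{1/2}$ gives
\[
\av g=\sum_{j\ge0}\binom{1/2}{j}^2x^{2j}=1+\frac{x^2}4+\frac{x^4}{64}+\dots
\]
At $y=1$ the second factor of $\Phi$ is $x^{-1}\av{(x+\cos\vartheta)/g}=x^{-1}\pa_x\av g$, which is at least $\frac12+\frac{x^2}{16}$. For the first factor, Jensen's inequality with the probability density $2\sin^2\vartheta$ and Taylor's formula give
\[
2\av{g^{-1}\sin^2\vartheta}\ge(1+x^2)^{-1/2}\ge1-\frac{x^2}2+\frac{3x^4}8-\frac{5x^6}{16}\ge1-\frac{x^2}2+\frac{x^4}{16}.
\]
Therefore
\[
\Phi(1)\ge\Big(2-\frac{x^2}4+\frac{x^4}{16}\Big)\Big(\frac12+\frac{x^2}{16}\Big)=1+\frac{x^4}{64}+\frac{x^6}{256}>1 .\qedhere
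\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AP} A. I. Akhiezer, R. V. Polovin, Theory of wave motion of an electron plasma, \emph{Sov. Phys. JETP} 3 (1956).

\bibitem{BN} O. Barndorff-Nielsen, Exponentially decreasing distributions for the logarithm of particle size, \emph{Proc. Roy. Soc. London A} 353 (1977).

\bibitem{BA} J. Ben-Artzi, Instability of nonsymmetric nonmonotone equilibria of the Vlasov--Maxwell system, \emph{J. Math. Phys.} 52 (2011).

\bibitem{BMV} M. Berti, A. Maspero, P. Ventura, Full description of Benjamin--Feir instability of Stokes waves in deep water, \emph{Invent. Math.} 230 (2022).

\bibitem{Cl} P. C. Clemmow, Nonlinear waves in a hot plasma by Lorentz transformation, \emph{J. Plasma Phys.} 13 (1975).

\bibitem{Dr} J. F. Drake, P. K. Kaw, Y. C. Lee, G. Schmidt, C. S. Liu, M. N. Rosenbluth, Parametric instabilities of electromagnetic waves in plasmas, \emph{Phys. Fluids} 17 (1974).

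\bibitem{Ea} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.

\bibitem{Ga} L. Gavassino, Can we make sense of dissipation without causality?, \emph{Phys. Rev. X} 12 (2022); arXiv:2111.05254.

\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{GS} Y. Guo, W. Strauss, Magnetically created instability in a collisionless plasma, \emph{J. Math. Pures Appl.} 79 (2000).

\bibitem{HN} D. Han-Kwan, T. T. Nguyen, Nonlinear instability of Vlasov--Maxwell systems in the classical and quasineutral limits, \emph{SIAM J. Math. Anal.} 48 (2016).

\bibitem{II} M. Iwamoto, K. Ioka, Induced scattering of strong waves in pair plasmas, arXiv:2604.15798.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KSW} P. Kaw, G. Schmidt, T. Wilcox, Filamentation and trapping of electromagnetic radiation in plasmas, \emph{Phys. Fluids} 16 (1973).

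\bibitem{LL1} M. A. Lee, I. Lerche, On the stability of self-consistent large amplitude waves in a cold plasma. Part 1, \emph{J. Plasma Phys.} 20 (1978).

\bibitem{LL2} M. A. Lee, I. Lerche, On self-consistent waves and their stability in warm plasma. Part 1, \emph{J. Plasma Phys.} 21 (1979).

\bibitem{LS} Z. Lin, W. Strauss, A sharp stability criterion for the Vlasov--Maxwell system, \emph{Invent. Math.} 173 (2008).

\bibitem{LT} Y. Lu, B. Texier, A stability criterion for high-frequency oscillations, \emph{M\'em. Soc. Math. Fr.} 142 (2015).

\bibitem{MR} A. Maspero, A. M. Radakovic, Full description of Benjamin--Feir instability for generalized Korteweg--de Vries equations, arXiv:2404.06172.

\bibitem{MAL} C. E. Max, J. Arons, A. B. Langdon, Self-modulation and self-focusing of electromagnetic waves in plasmas, \emph{Phys. Rev. Lett.} 33 (1974).

\bibitem{MK} I. Mochol, J. G. Kirk, Propagation and stability of superluminal waves in pulsar winds, \emph{Astrophys. J.} 771 (2013); arXiv:1303.6434.

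\bibitem{NRS} P. Noble, L. M. Rodrigues, C. Sun, Spectral instability of small-amplitude periodic waves of the electronic Euler--Poisson system, \emph{Nonlinearity} 36 (2023).

\bibitem{Qu} B. Quesnel, P. Mora, J. C. Adam, S. Gu\'erin, A. H\'eron, G. Laval, Electron parametric instabilities of ultraintense short laser pulses propagating in plasmas, \emph{Phys. Rev. Lett.} 78 (1997).

\bibitem{Ro} F. J. Romeiras, Stability of relativistic transverse cold plasma waves. Parts 1 and 2, \emph{J. Plasma Phys.} 20 (1978) and 22 (1979).

\bibitem{So} E. Sobacchi, M. Iwamoto, L. Sironi, T. Piran, Propagation of strong electromagnetic waves in tenuous plasmas, arXiv:2409.04127.

\bibitem{Eq} Spectral stability of 1.5D small periodic Vlasov--Maxwell electromagnetic equilibria, preprint, arXiv:2612.46081.

\bibitem{Sr} N. Sridhar, E. Sobacchi, L. Sironi, M. Iwamoto, D. Gro\v{s}elj, B. K. Russell, Interaction of strong electromagnetic waves with unmagnetized pair plasmas, arXiv:2604.11698.

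\bibitem{WE} B. B. Winkles, O. Eldridge, Self-consistent electromagnetic waves in relativistic Vlasov plasmas, \emph{Phys. Fluids} 15 (1972).

\bibitem{Wo} S. Wollman, An existence and uniqueness theorem for the Vlasov--Maxwell system, \emph{Comm. Pure Appl. Math.} 37 (1984).

\end{thebibliography}
\end{document}
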